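\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,multicol}

\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\hi}{\mathrm{Hilb}(n)}
\newcommand{\hin}{\mathrm{Hilb}^n\C^2}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\sign}{\mathsf{sign}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\Ch}{\mathbf{Ch}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
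\DeclareMathOperator{\prj}{Proj}

\begin{document}

\title[Characteristic cycles of standard modules]{Characteristic cycles of standard modules for rational Cherednik algebras: a local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_c$ be the rational Cherednik algebra of the symmetric group $W=\mathfrak S_n$. Gordon and Stafford proved that the standard module $\Delta_c(\mu)$ has characteristic cycle $\sum_\lambda K_{\mu\lambda}[Z_\lambda]$ on the Hilbert scheme, the coefficients being Kostka numbers. We give a short proof of their theorem, in two parts.
\begin{itemize}
\item The multiplicity of $Z_\lambda$ is computed at a single point. There, Poincar\'e duality for the coinvariants of the Young subgroup $W_\lambda$ identifies it with $\dim\mu^{W_\lambda}$.
\item Gabber's theorem shows that no other components occur.
\end{itemize}
The proof needs neither the $n!$ and polygraph theorems nor intersection cohomology.
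\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{hyp}
Fix $n\geq 2$ and $c\in\C$. Our standing hypothesis is that
\begin{equation}\label{hypothesis}
\text{$c$ is not a negative rational number whose reduced denominator lies in $\{2,\dots,n\}$.}
\end{equation}
Let $H_c$ be the rational Cherednik algebra of $W=\mathfrak S_n$ acting on its reflection representation $\h$. In \cite{GS1,GS2}, Gordon and Stafford use a $\Z$-algebra $B$ to attach to each finitely generated $H_c$-module a {\it characteristic cycle} on the resolution $\tau:\hi\to(\h\oplus\h^*)/W$ given by the Hilbert scheme. For a standard module $\Delta_c(\mu)$ this cycle lies in $Z=\tau^{-1}(\h/W)$, a variety with one component $Z_\lambda$ for each partition $\lambda$ of $n$. The purpose of this paper is to give a simple proof of their formula for it. All definitions are recalled in Section~\ref{background}.

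\subsection{Theorem}\label{main} \cite[Theorems~1.4 and~6.7]{GS2}
{\it For every irreducible representation $\mu$ of $W$,
$$\Ch(\Delta_c(\mu))=\sum_{\lambda\vdash n}K_{\mu\lambda}[Z_\lambda],$$
where the $K_{\mu\lambda}$ are the Kostka numbers.}

\medskip
The cycle $\Ch$ records all components of the characteristic variety, whatever their dimension, so the theorem includes the assertion that this variety is equidimensional. Condition \eqref{hypothesis} admits every parameter allowed in \cite{GS2}. It also admits $c\in\frac12+\NN$, for which the result is known by \cite[Remark~2.4]{GGS}.

\subsection{}
We know of two earlier proofs. The original one begins by identifying the sheaf of $H_c$ with the Procesi bundle. A comparison of Poincar\'e series then identifies the sheaf of $\Delta_c(\mu)$, the new intersection theorem gives equidimensionality, and the multiplicities are found with the help of Kostka--Macdonald coefficients. This rests on Haiman's $n!$, polygraph and vanishing theorems \cite{Ha2,Ha3}. Griffeth \cite{Gri} has recently found a short proof of the first of these, but the argument needs the others too.

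The second proof, by McGerty \cite[Section~6]{McG}, is independent of those theorems. He computes the cycle defined by Gan and Ginzburg through $D$-modules, using the microlocal index theorem, a torus action argument of Evens and Mirkovi\'c \cite{EM}, and Lusztig's description of the intersection cohomology of nilpotent orbit closures. To reach Theorem~\ref{main} from there, one applies the comparison of the two cycles in \cite[Theorem~1.10]{GGS}.

\subsection{}\label{idea}
Our proof works directly with the definition of $\Ch$. As in \cite{GS2}, all the standard modules are obtained from $N/N\h$, where $N=\bigoplus_k B_{k0}\,eH_c$. It is hard to describe $\gr N$ globally, but we only need its completed stalk at one point of each $Z_\lambda$. At a suitable point, $\hi$ is formally the quotient of $\C^{n-1}\times\h^*$ by the Young subgroup $W_\lambda$, and the stalk visibly contains
$$R=\Ind_{W_\lambda}^W\C[[\C^{n-1}\times\h^*]].$$

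The main observation is that {\it the alternating part of $\gr N$ is already known}: right multiplication by $\delta e$ turns $B_{k0}\,eH_c$ into a product of shift bimodules, starting at the parameter $c-1$. Since $R$ is self-dual for the pairing $(a,b)\mapsto\Alt(ab)$, any larger $R$-module would have too many alternating elements. So the stalk equals $R$. On killing $\h$ we are left with the permutation representation of $W$ on $W/W_\lambda$, whose multiplicities are the Kostka numbers. Finally, Gabber's theorem excludes components of small dimension.

\subsection{}
The one substantial result on Cherednik algebras that this proof quotes is Theorem~\ref{shift}, which describes the shift bimodules and their associated graded modules. It is needed in order to define $\Ch$ at all, it does not involve standard modules, and Ginzburg, Gordon and Stafford \cite{GGS} proved it without the $n!$ theorem. No result of \cite{GS2} is used.

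Several ideas are borrowed. The use of $N/N\h$, of the factorisation of the Hilbert scheme along $Z_\lambda$, and of Young's rule goes back to \cite[Section~6]{GS2}. Curvilinear coordinates and the pairing $\Alt(ab)$ both play a part in Haiman's work \cite[Section~3]{Ha2}; we need that pairing only where its perfectness is classical. The fractions in Section~\ref{dimension} are a first-order version of algebraic microlocalisation \cite{AVV}. The step that we believe to be new is the determination of the stalk from its alternating part, in Lemma~\ref{alt} and Proposition~\ref{stalk}.

\subsection{Plan}
Section~\ref{background} fixes notation and states the background results. Section~\ref{dimension} bounds the dimension of a characteristic variety, Section~\ref{local} describes the ring $R$, and Section~\ref{standard} proves Theorem~\ref{main}. Section~\ref{finite} is a supplement, showing that the dimension bound also shortens the treatment of finite dimensional modules in \cite{GS2}. The theorems of \cite{Ha2,Ha3} are used only in that supplement.

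\section{Cherednik algebras, Hilbert schemes and characteristic cycles}\label{background}

\subsection{The Cherednik algebra}\label{cherednik}
Write
$$P=\C[\h\oplus\h^*]=\C[x_1,\dots,x_n,y_1,\dots,y_n]\big/\big(\textstyle\sum x_j,\ \sum y_j\big),$$
so that $y_1,\dots,y_{n-1}$ is a basis of $\h\subset P$. Put $\delta=\prod_{i<j}(x_i-x_j)$ and $\DD=D(\h)[\delta^{-1}]\ast W$. The algebra $H_c\subset\DD$ is generated by $\C[\h]$, $W$ and the commuting Dunkl operators
$$D_v=\partial_v-c\sum_{i<j}\frac{v_i-v_j}{x_i-x_j}\,(1-s_{ij}),\qquad v\in\h,$$
where $s_{ij}$ is a transposition. We regard $\h$ as a subspace of $H_c$ through $v\mapsto D_v$. All subspaces of $\DD$ carry the filtration $\ord$ by order of differential operators, with $W$ in order zero. Thus $\gr\DD=P[\delta^{-1}]\ast W$ and, by \cite[Theorem~1.3]{EG}, $\gr H_c=P\ast W$.

Let $e\in\C W$ be the trivial idempotent and set $U_c=eH_ce$. Then $e\DD e$ is the Ore localisation $U_c[\delta^{-2}]$. We write $\Alt$ for the action of the sign idempotent on a $W$-module.

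Irreducible representations of $W$ are labelled by partitions, with $\triv=(n)$. The {\it standard module} is $\Delta_c(\mu)=H_c\otimes_{\C[\h^*]\ast W}\mu$, where $\h$ kills $\mu$. If $W_\lambda$ is the Young subgroup of type $\lambda$, then Young's rule \cite[I.7]{Mac} states that
\begin{equation}\label{young}
\dim\mu^{W_\lambda}=K_{\mu\lambda}.
\end{equation}

\subsection{Shift bimodules}\label{shift}
For integers $i>j$ put $B_{jj}=U_{c+j}$ and
$$B_{ij}=(eH_{c+i}\delta e)(eH_{c+i-1}\delta e)\cdots(eH_{c+j+1}\delta e)\subset\DD.$$
This is a $(U_{c+i},U_{c+j})$-bimodule, and $B=\bigoplus_{i\geq j\geq0}B_{ij}$ is a $\Z$-algebra under matrix multiplication. Its commutative counterpart is the graded domain $A=\bigoplus_{k\geq0}A_k$, where
$$A_0=P^W,\qquad A_1=\delta\Alt(P),\qquad A_k=(A_1)^k\quad\text{for }k\geq 1.$$

\begin{thm}{\rm\cite[Theorem~1.7(2) and Corollary~3.7(1)]{GGS}} Assume \eqref{hypothesis}. Then
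\begin{enumerate}
\item $\gr B_{ij}=A_{i-j}\,e$ for all $i\geq j\geq-1$;
\item $B_{i+1,i}$ is a projective right $U_{c+i}$-module for all $i\geq0$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} We will need the case $j=-1$, so we explain why the reference covers it. In the language of \cite{GGS}, condition \eqref{hypothesis} says that $c,c+1,c+2,\dots$ are all {\it good}. Part (1) is proved there assuming only that the intermediate parameters $c+j+1,\dots,c+i-1$ are good, so nothing is required of $c-1$. The passage from $\C^n$ to $\h$ is \cite[Remark~2.4]{GGS}.

\medskip
If $i\geq 0$ and $Y\subseteq e\DD$ is a left $U_{c+i}$-submodule, then multiplication $B_{i+1,i}\otimes Y\to e\DD$ is injective. Indeed, by (2) we may take $Y=e\DD$, and $B_{i+1,i}\otimes e\DD e=e\DD e$ because $\delta^2e\in B_{i+1,i}$. By induction,
\begin{equation}\label{product}
B_{k0}\otimes_{U_c}eH_c\ \cong\ B_{k0}\,eH_c\subset e\DD\qquad\text{for all }k\geq0.
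\end{equation}

\subsection{The Hilbert scheme}\label{hilbert}
Let $\hi\subset\hin$ consist of the ideals of colength $n$ in $\C[x,y]$ with centre of mass zero, so that $\hin=\hi\times\C^2$. Let $\tau:\hi\to(\h\oplus\h^*)/W$ be the Hilbert--Chow map. We use three standard facts.
\begin{enumerate}
\item The map $\tau$ is a resolution of singularities, and the usual Poisson bracket on $A_0$ extends to a symplectic structure on $\hi$ \cite[Chapter~1]{Nak}.
\item $\hi=\prj A$ as a scheme over $\operatorname{Spec}A_0$ \cite[Proposition~2.6]{Ha1}.
\item For $\lambda\vdash n$, let $Z_\lambda\subset\hi$ be the closure of the set of ideals with support cycle $\sum_i\lambda_i[(q_i,0)]$, the $q_i$ being distinct. The $Z_\lambda$ are the irreducible components of the variety $Z=\tau^{-1}(\h/W)$, and all have dimension $n-1$ \cite[Proposition~3]{Gro}.
\end{enumerate}

\subsection{Characteristic cycles}\label{cycles}
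Let $X=\bigoplus_{k\geq0}X(k)$ be a graded left $B$-module. Filtrations $F$ of $X$ will be exhaustive and bounded below, with $(\ord^pB_{ij})F^mX(j)\subseteq F^{m+p}X(i)$. By Theorem~\ref{shift}(1), $\gr_FX$ is then an $A$-module, graded both by $k$ and by $m$. We call $F$ {\it good} if this module is finitely generated. In that case the grading by $k$ yields a coherent sheaf on $\hi$. Its {\it cycle} is the sum of all the irreducible components of its support, each weighted by the length of the generic stalk.

\begin{lem}
The cycle does not depend on the good filtration of $X$.
\end{lem}

\begin{proof}
This is Bernstein's familiar argument. Let $F$ and $F'$ be good. Lifting generators of the two graded modules gives $t$ with $F^{m-t}\subseteq F'^{\,m}\subseteq F^{m+t}$ for all $m$. The filtrations $F^m+F'^{\,m+j}$, for $-t\leq j\leq t$, lead from $F$ to a shift of $F'$. Comparing consecutive ones, we may assume that $F^m\subseteq F'^{\,m}\subseteq F^{m+1}$. Then $\gr_FX$ and $\gr_{F'}X$ are extensions, in opposite orders, of the two $A$-modules $\bigoplus_m F'^{\,m}/F^m$ and $\bigoplus_m F^{m+1}/F'^{\,m}$. So they have the same support and generic lengths.
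\end{proof}

Let $M$ be a $U_c$-module with a good filtration, and put $\widetilde M=\bigoplus_kB_{k0}\otimes_{U_c}M$. The tensor product filtration on $\widetilde M$ is good, because there is a surjection
\begin{equation}\label{tensor}
A\otimes_{A_0}\gr M\twoheadrightarrow\gr\widetilde M .
\end{equation}
Following \cite{GS2}, we write $\Phi(M)$ for the resulting sheaf and $\Ch(M)$ for its cycle, and we set $\Ch(\Delta_c(\mu))=\Ch(e\Delta_c(\mu))$. By the lemma, any good filtration of $\widetilde M$ computes $\Ch(M)$.

\section{The dimension of a characteristic variety}\label{dimension}

\subsection{}\label{gabber}
In this section we deduce from Gabber's theorem that characteristic cycles have no small components. Let $\C[\hbar]$ be the ring of dual numbers, with $\hbar^2=0$. A module over it is flat precisely when $\hbar$ has equal kernel and image. If $E$ is a flat $\C[\hbar]$-algebra and $E/\hbar E$ is commutative, then $ab-ba=\hbar\{a,b\}$ defines a Poisson bracket on $E/\hbar E$.

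\begin{thm}{\rm\cite[Theorem~II]{Gab}}
Let $E$ be a flat $\C[\hbar]$-algebra with $E/\hbar E$ commutative and noetherian, and let $L$ be a finitely generated $E$-module that is flat over $\C[\hbar]$. Then the radical of the annihilator of $L/\hbar L$ in $E/\hbar E$ is closed under the Poisson bracket.
\end{thm}

\subsection{Proposition}\label{bound}
{\it Let $X$ be a graded $B$-module with a good filtration. Then every irreducible component of the support of the associated sheaf has dimension at least $n-1$.}

\begin{proof}
The affine sets $\operatorname{Spec}A[f^{-1}]_0$, for $0\neq f\in A_1$, cover $\hi$. We fix $f$ and construct a pair $(E,L)$ over this set.

For a filtered space $Y$, put $\overline Y=\bigoplus_mF^mY/F^{m-2}Y$, and let $\hbar$ act through the inclusions $F^mY\subseteq F^{m+1}Y$. Then $\overline Y$ is flat and $\overline Y/\hbar\overline Y=\gr Y$. Regard $\overline B_{ij}$ as the set of morphisms $j\to i$ in a category with object set $\NN$. Let $\Sigma$ consist of the morphisms $j\to i$ that reduce to $f^{i-j}$ modulo $\hbar$. This set contains the identities and is closed under composition. Its elements are not zero divisors, since $A$ is a domain and the $\overline B_{ij}$ are flat.

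To check the Ore condition, take $b\in\overline B_{ij}$ and $s\in\Sigma\cap\overline B_{j+d,j}$. Choose $s_1\in\Sigma\cap\overline B_{i+d,i}$, and choose $b_1\in\overline B_{i+d,j+d}$ with the same image as $b$ in $A_{i-j}$. As $A$ is commutative, $s_1b=b_1s+\hbar a$ for some $a$. The same step applied to $a$ gives $s_2a\equiv a_1s$ modulo $\hbar$, with $s_2\in\Sigma$. Hence
$$(s_2s_1)\,b=(s_2b_1+\hbar a_1)\,s .$$
So $\Sigma$ admits a calculus of left fractions \cite[Chapter~I]{GZ}. The fractions $s^{-1}b$, with $s\in\Sigma\cap\overline B_{k0}$ and $b\in\overline B_{k0}$ for some $k$, form a ring $E$. Those with numerator in $\overline{X(k)}$ form an $E$-module $L$. By construction
$$E=\varinjlim_{s:0\to k}\overline B_{k0}\qquad\text{and}\qquad L=\varinjlim_{s:0\to k}\overline{X(k)}$$
are filtered colimits whose transition maps reduce to powers of $f$. Therefore both are flat, with $E/\hbar E=A[f^{-1}]_0$ and $L/\hbar L=(\gr X)[f^{-1}]_0$. In particular, $L$ is finitely generated.

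The homomorphism $\overline{U}_c\to E$ shows that the bracket on $A[f^{-1}]_0$ extends the usual one on $A_0$. These two rings have the same field of fractions, so it is the symplectic bracket of $\hi$. By Theorem~\ref{gabber}, the conormal space at a smooth point of the reduced support is isotropic. Since $\dim\hi=2n-2$, the result follows.
\end{proof}

\section{The Hilbert scheme near a curvilinear point}\label{local}

\subsection{Coordinates}\label{chart}
This section is purely commutative. Fix $\lambda=(\lambda_1,\dots,\lambda_r)\vdash n$, with all $\lambda_i>0$, and let $\Pi_1,\dots,\Pi_r$ be the corresponding orbits of $W_\lambda$ on $\{1,\dots,n\}$. Choose distinct $q_1,\dots,q_r\in\C$ with $\sum\lambda_iq_i=0$ and set
$$I=\bigcap_{i=1}^r\,(x-q_i,\ y^{\lambda_i})\ \in\ Z_\lambda.$$
Let $\OO$ be the local ring of $\hi$ at $I$, with completion $\hO$. Put
$$T=\C[[u_1,\dots,u_{n-1},y_1,\dots,y_n]]\big/\big(\textstyle\sum y_j\big),$$
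where $W_\lambda$ permutes the $y_j$ and fixes the $u_i$. We abbreviate $T/\h T$ to $\C[[u]]$.

\begin{lem}
We may identify $\hO$ with $T^{W_\lambda}$ so that the following hold.
\begin{enumerate}
\item The map $\tau^*:A_0\to\hO$ extends to a $W_\lambda$-equivariant homomorphism $\phi:P\to T$ such that $\phi(y_j)=y_j$ and $\phi(x_j)$ has constant term $q_i$ for $j\in\Pi_i$.
\item The completed local ring of the variety $Z$ at $I$ is the quotient $\C[[u]]$ of $\hO$. In particular, $Z_\lambda$ is the only component of $Z$ through $I$.
\end{enumerate}
\end{lem}

\begin{proof}
To deform $I$ is to deform each of the $r$ ideals $(x-q_i,y^{\lambda_i})$. By Nakayama's lemma, the quotient by a deformation of the $i$th ideal still has basis $1,y,\dots,y^{\lambda_i-1}$. So the deformations are exactly the ideals $(x-\xi_i(y),\,\eta_i(y))$, where $\deg\xi_i<\lambda_i$ and $\eta_i$ is monic of degree $\lambda_i$, and these polynomials are unique. Thus the coefficients of the $\xi_i-q_i$ and of the $\eta_i-y^{\lambda_i}$ are formal coordinates on $\hin$ at $I$.

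Write $\eta_i=\prod_{j\in\Pi_i}(y-y_j)$, so that the second set of coordinates generates the $W_\lambda$-invariant power series in the $y_j$. The support cycle consists of the points $(\xi_i(y_j),y_j)$ for $j\in\Pi_i$, and we put $\phi(x_j)=\xi_i(y_j)$. Now $\hi$ is cut out by $\sum y_j=0$ and $\sum\phi(x_j)=0$. The second equation eliminates the constant coefficient of $\xi_1$. Calling the other $n-1$ coordinates of the first set $u_1,\dots,u_{n-1}$, we obtain $\hO=T^{W_\lambda}$ and (1). Finally, $Z$ is the locus where all the $y_j$ vanish, which gives (2).
\end{proof}

\subsection{The induced algebra}\label{R}
Define
$$R=\Ind_{W_\lambda}^WT=\{\rho:W\to T\ :\ \rho(\sigma w)=\sigma\rho(w)\text{ for all }\sigma\in W_\lambda,\ w\in W\},$$
with pointwise multiplication and with $W$ acting by right translation. As an $\hO$-algebra, $R$ is a product of $[W:W_\lambda]$ copies of $T$. Sending $p\in P$ to the function $w\mapsto\phi(wp)$ defines a $W$-equivariant homomorphism $\hO\otimes_{A_0}P\to R$.

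\begin{lem}
\begin{enumerate}
\item $R$ is free of rank $n!$ over $\hO$, and $\hO\otimes_{A_0}P\to R$ is surjective.
\item $\Alt(R)$ is free of rank one over $\hO$, and the pairing $R\times R\to\Alt(R)$ given by $(a,b)\mapsto\Alt(ab)$ is perfect.
\item The sequence $y_1,\dots,y_{n-1}$ is regular on $R$, and $R/\h R\cong\C[[u]]\otimes\Ind_{W_\lambda}^W\triv$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical invariant theory of the reflection group $W_\lambda$ \cite{Ch,St}. Let $\delta_\lambda$ be the product of the Vandermonde determinants in the variables $\{y_j:j\in\Pi_i\}$. Then $T$ is free of rank $|W_\lambda|$ over $\hO$, with a basis of polynomials in the $y_j$, and its alternating part is $\hO\delta_\lambda$. Its reduction modulo the maximal ideal of $\hO$ is the coinvariant algebra of $W_\lambda$, whose socle is the line spanned by $\delta_\lambda$.

(1) It follows that $R$ is free of rank $n!$ and that $\hO\otimes_{A_0}P$ maps onto each of its local factors. By Lemma~\ref{chart}(1), the closed points of these factors lie over different points of $\h\oplus\h^*$, because the $q_i$ are distinct. The Chinese remainder theorem gives surjectivity.

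(2) Evaluation at $1\in W$ identifies $\Alt(R)$ with $\hO\delta_\lambda$. Different factors of $R$ are orthogonal. On each factor the pairing is a nonzero scalar multiple of $(a,b)\mapsto\Alt_\lambda(ab)$, where $\Alt_\lambda$ denotes alternation over $W_\lambda$. The functional $\delta_\lambda^{-1}\Alt_\lambda$ is nonzero on the socle of the coinvariant algebra, and every nonzero ideal of that algebra contains the socle. So the pairing is perfect modulo the maximal ideal of $\hO$, and hence perfect.

(3) In each factor, $y_1,\dots,y_{n-1}$ map to a basis of $\h\subset T$, and $W_\lambda$ acts trivially on $T/\h T$.
\end{proof}

\section{Standard modules and their characteristic cycles}\label{standard}

\subsection{}\label{alt}
We now prove Theorem~\ref{main}. Consider the graded $B$-module
$$N=\bigoplus_{k\geq0}N(k),\qquad N(k)=B_{k0}\,eH_c\subset e\DD,$$
with its order filtration. It is also a right $H_c$-module, and we let $w\in W$ act by right multiplication by $w^{-1}$. Write $\gr N(k)=e\,G_k$ with $G_k\subseteq P[\delta^{-1}]$. Since $egw^{-1}=e\,w(g)$, the induced action of $W$ on $G_k$ is the natural one. Thus $G=\bigoplus G_k$ is a graded $A$-module, each $G_k$ is stable under $P$ and $W$, and $G_0=P$. Let $\FF$ be the field of fractions of $P$, and recall that $\FF=\FF^W\otimes_{A_0}P$.

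\begin{lem}
We have $\Alt(G_k)\subseteq A_k\Alt(P)$ for all $k\geq0$. Moreover, $G$ is a finitely generated $A$-module.
\end{lem}

\begin{proof}
By definition,
$$N(k)\,\delta e=B_{k0}\,(eH_c\delta e)=B_{k,-1}.$$
So if $g\in G_k$, then $eg\delta e=\delta\Alt(g)\,e$ lies in $\gr B_{k,-1}$, which is $A_{k+1}e$ by Theorem~\ref{shift}(1). As $A_{k+1}=\delta A_k\Alt(P)$, this proves the first claim.

Let $p_1,\dots,p_\ell$ generate $P$ as an $A_0$-module. By the first claim, $g\mapsto(\delta\Alt(p_ig))_i$ is an $A$-module map $G\to A^{\oplus \ell}$ of degree one. If $g\in G_k$ is in its kernel, then $\Alt(\FF g)=0$ and so $g=0$. Since $A$ is noetherian, $G$ is finitely generated.
\end{proof}

\subsection{}\label{stalk}
Fix $\lambda$ and keep the notation of Section~\ref{local}. The {\it completed stalk} of a finitely generated graded $A$-module will mean that of the associated sheaf at $I$. It is an exact functor.

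\begin{prop}
The completed stalk of $G$ is $R$, compatibly with the actions of $P$ and $W$.
\end{prop}

\begin{proof}
Choose $f\in A_1$ not vanishing at $I$. The stalk of $G$ is $\GG=\sum_k\OO f^{-k}G_k\subset\FF$. It contains $1$ and is stable under $P$ and $W$. Since $f$ is invariant and $f^{-k}A_k\subset\OO$, Lemma~\ref{alt} gives $\Alt(\GG)\subseteq\OO\Alt(P)$.

Let $Q$ be the field of fractions of $\hO$. The surjection of Lemma~\ref{R}(1) becomes an isomorphism over $Q$, as both sides then have dimension $n!$. Since $\hO$ is flat over $\OO$, we obtain
$$\hG=\hO\otimes_\OO\GG\ \subseteq\ Q\otimes_{\FF^W}\FF\ =\ Q\otimes_{A_0}P\ =\ Q\otimes_{\hO}R .$$
Here $\hG$ contains $1$ and is stable under $\hO$ and $P$, so it is an $R$-module containing $R$. Conversely, if $g\in\hG$ then $\Alt(gR)\subseteq\Alt(\hG)\subseteq\Alt(R)$. By Lemma~\ref{R}(2), this forces $g\in R$.
\end{proof}

\subsection{}\label{koszul}
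Give $N/N\h$ the quotient filtration, which is good by Lemma~\ref{alt}. The next result is the usual lifting of Koszul relations, carried out near $I$.

\begin{lem}
The completed stalk of $\gr(N/N\h)$ is $W$-equivariantly isomorphic to $R/\h R$.
\end{lem}

\begin{proof}
We have $\gr(N/N\h)=G/\gr(N\h)$ and $\h G\subseteq\gr(N\h)$. By Proposition~\ref{stalk}, it suffices to show that $\gr(N\h)/\h G$ has zero stalk at $I$.

The first Koszul homology of $y_1,\dots,y_{n-1}$ on $G$ is a finitely generated bigraded $A$-module. Its completed stalk vanishes, by Proposition~\ref{stalk} and Lemma~\ref{R}(3). It is therefore killed by some $a\in A_d$ which is homogeneous for the order grading, say of order $p$, and which does not vanish at $I$.

Let $z\in N(k)\h$ have order at most $m$, with class $\bar z\in\gr^mN(k)$. Write $z=\sum_{i=1}^{n-1}z_iD_i$, where $D_i=D_{y_i}$ and $z_i\in\ord^{m+t-1}N(k)$ for some $t\geq0$. We show by induction on $t$ that $a^t\bar z\in\h G$, which will prove the lemma.

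This is clear if $t=0$. If $t>0$, then the classes $\bar z_i\in\gr^{m+t-1}N(k)$ satisfy $\sum\bar z_iy_i=0$. By the choice of $a$, there are elements $z_{ij}=-z_{ji}\in\ord^{m+p+t-2}N(k+d)$ whose classes satisfy $a\bar z_i=\sum_j\bar z_{ij}y_j$. Lift $a$ to $b\in\ord^pB_{k+d,k}$. Since the Dunkl operators commute,
$$bz=\sum_i\Big(bz_i-\sum_jz_{ij}D_j\Big)D_i .$$
The bracketed terms have order at most $m+p+t-2$, while $bz$ has order at most $m+p$ and class $a\bar z$. So the inductive hypothesis applies to $bz$, with $t-1$ in place of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By \eqref{product},
$$\widetilde{e\Delta_c(\mu)}\ =\ N\otimes_{\C[\h^*]\ast W}\mu\ \cong\ \big((N/N\h)\otimes\mu\big)^W .$$
The right hand side has a good filtration with associated graded module $(\gr(N/N\h)\otimes\mu)^W$. By Lemma~\ref{cycles}, $\Ch(\Delta_c(\mu))$ is the cycle of the corresponding sheaf $\mathcal F$.

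This sheaf is killed by the ideal $A_0\cap\h P$ of $\h/W$, so it is supported in $Z$. Since each $Z_\lambda$ has dimension $n-1$, Proposition~\ref{bound} shows that every component of its support is one of the $Z_\lambda$.

By Lemmas~\ref{koszul} and~\ref{R}(3), the completed stalk of $\mathcal F$ at the point $I\in Z_\lambda$ is
$$\big((R/\h R)\otimes\mu\big)^W\ \cong\ \C[[u]]\otimes\big((\Ind_{W_\lambda}^W\triv)\otimes\mu\big)^W\ \cong\ \C[[u]]\otimes\mu^{W_\lambda}.$$
By Lemma~\ref{chart}(2), $\C[[u]]$ is the completed local ring of $Z_\lambda$ at $I$. Hence, near $I$, the sheaf $\mathcal F$ is a vector bundle on $Z_\lambda$ of rank $\dim\mu^{W_\lambda}$. By \eqref{young}, its multiplicity along $Z_\lambda$ is $K_{\mu\lambda}$. \qed

\section{Finite dimensional modules}\label{finite}

\subsection{}\label{punctual}
In this section $c=1/n$, and $L_k$ denotes the simple quotient of $\Delta_{c+k}(\triv)$ for $k\in\NN$. Gordon and Stafford determine the associated graded modules of the $L_k$ by comparing dimensions, which they obtain from the Atiyah--Bott formula, identities of Garsia and Haiman, and the character formul\ae\ of \cite{BEG}. We show that Proposition~\ref{bound} makes this count unnecessary.

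The module $L_0$ is one-dimensional and is killed by $\h$ and $\h^*$ \cite[Proposition~2.1]{BEG}. Placing it in filtration degree zero, we have $\gr eL_0=A_0/\mm$, where $\mm$ is the ideal of the origin. Put $J_k=PA_k$ and, for $k\geq1$, put $Y_k=H_{c+k}\delta e\,B_{k-1,0}$. By \cite[Propositions~3.16 and~B.1]{GS1},
\begin{equation}\label{fd}
eL_k\cong B_{k0}\otimes_{U_c}eL_0,\qquad L_k\cong Y_k\otimes_{U_c}eL_0,\qquad\gr Y_k=\delta J_{k-1}\,e .
\end{equation}
We give $eL_k$ and $L_k$ the tensor product filtrations. The scheme $\prj(A/\mm A)$ is reduced \cite[Proposition~2.10]{Ha1}, so it is the punctual Hilbert scheme $Z_{(n)}$.

\begin{prop}{\rm\cite[Proposition~5.4]{GS2}}
$\Phi(eL_0)\cong\OO_{Z_{(n)}}$.
\end{prop}

\begin{proof}
By \eqref{tensor}, $\Phi(eL_0)$ is a quotient of $\OO_{Z_{(n)}}$. It is nonzero, since every $eL_k$ is nonzero. By Proposition~\ref{bound} its support is the whole of the integral scheme $Z_{(n)}$, so the quotient map is an isomorphism.
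\end{proof}

\subsection{}\label{beg}
The last result concerns $\LL=\OO_{\hi}(1)$ and the Procesi bundle $\PP$, which is the sheaf associated to $\bigoplus J_k$. Here we do need two theorems of Haiman.
\begin{enumerate}
\item[(a)] $\PP$ is a vector bundle whose fibres are Gorenstein quotients of $P$ carrying the regular representation of $W$ \cite{Ha2}.
\item[(b)] For $k\geq 0$, restriction gives an isomorphism $J_k/\mm J_k\cong\mathrm H^0(Z_{(n)},\PP\otimes\LL^k)$. This is \cite[Theorem~2.2]{Ha3} combined with \cite[Proposition~4.11.1]{Ha2}; compare \cite[(3.12)]{GS2}.
\end{enumerate}

\begin{thm}{\rm\cite[Theorem~5.11]{GS2}}
For $k\geq1$ there are isomorphisms
$$\gr eL_k\cong\mathrm H^0(Z_{(n)},\LL^k)\qquad\text{and}\qquad\gr L_k\cong\mathrm H^0(Z_{(n)},\PP\otimes\LL^{k-1})\otimes\sign .$$
They are $W$-equivariant, and they respect the order and Euler gradings up to the shift by the degree of $\delta^k$.
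\end{thm}

\begin{proof}
By \eqref{tensor} and Proposition~\ref{punctual}, we have maps
$$A_k/\mm A_k\twoheadrightarrow\gr eL_k\longrightarrow\mathrm H^0(Z_{(n)},\LL^k).$$
Their composite is the invariant part of (b), so both are isomorphisms.

Next, \eqref{fd} gives a surjection of $P\ast W$-modules $\delta J_{k-1}/\mm\delta J_{k-1}\twoheadrightarrow\gr L_k$. On invariants it is the first map above, so its kernel has no invariants. Dividing by $\delta$ and using (b), we identify that kernel with a $P\ast W$-submodule $V\subseteq\mathrm H^0(Z_{(n)},\PP\otimes\LL^{k-1})$ satisfying $\Alt(V)=0$.

By (a), a fibre of $\PP$ over $Z_{(n)}$ is a local algebra with one-dimensional socle. Its only invariants are the constants, so the socle is a copy of $\sign$. Every nonzero $P$-submodule of the fibre contains the socle. Hence $V$ has zero image in every fibre, and so $V=0$ because $Z_{(n)}$ is reduced. All the maps used respect the two gradings, up to the stated shift.
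\end{proof}

\section*{Index of Notation}
\begin{multicols}{2}
{\small\parindent 0pt
$A$, $A_k$, $B$, $B_{ij}$\hfill\eqref{shift}

$\Alt$, $\delta$, $\DD$, $e$, $\ord$, $P$\hfill\eqref{cherednik}

$\Ch$, $\Phi$, $\widetilde M$\hfill\eqref{cycles}

$\Delta_c(\mu)$, $H_c$, $U_c$, $W_\lambda$\hfill\eqref{cherednik}

$\FF$, $G$, $N$\hfill\eqref{alt}

$\hi$, $\tau$, $Z$, $Z_\lambda$\hfill\eqref{hilbert}

$I$, $\OO$, $\hO$, $T$\hfill\eqref{chart}

$R$\hfill\eqref{R}
}
\end{multicols}

\end{document}
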